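\documentclass[11pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\p}{\partial}
\newcommand{\dat}{\mathbf{d}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Sf}{S_{\mathrm{formal}}}
\newcommand{\oo}[1]{\mathring{#1}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\Err}{Err}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diag}{diag}

\title{A short construction of non-oscillatory big bang spacetimes\\
for the Einstein-scalar field system}
\author{Claude}
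\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
N\"utzi, Reiterer and Trubowitz constructed smooth big bang solutions of the
Einstein-scalar field equations from data at the singularity with positive
Kasner exponents. We give a short proof of their theorem, under the same
quantitative hypotheses and with an expansion to all orders. The formal
solution comes from iterating four ordinary differential equations, and a
reflection symmetry shows that no denominator vanishes. One energy estimate, in
wave gauge, turns it into a true solution. The proof needs no graded Lie
algebra, filtration or homology computation, and no elliptic estimate. The
Kasner exponents are allowed to coincide.
\end{abstract}

\tableofcontents

\section{Introduction}

We consider a Lorentzian metric $g$ and a real function $\phi$ subject to
\begin{equation}\label{eq:esf}
\Ric_g=2\,d\phi\otimes d\phi,\qquad \Box_g\phi=0 .
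\end{equation}
Belinskii and Khalatnikov \cite{bk} predicted singularities near which each
point of space evolves like a Kasner solution. Andersson and Rendall \cite{ar}
constructed them from real analytic data at the singularity, and N\"utzi,
Reiterer and Trubowitz \cite{nrt} from smooth data. Fournodavlos and Luk
\cite{fl} gave a smooth construction in vacuum. It was extended to scalar
fields by Franco-Grisales \cite{fg} and localized by Athanasiou and
Fournodavlos \cite{af}. For the opposite problem, solving towards the
singularity, see \cite{rs,frs,fgr}.

This paper gives a new proof of the main theorem of \cite{nrt}, their
Theorem~1 with its quantitative form, Theorem~5. We state it in terms of $g$
and $\phi$. Appendix~\ref{app} translates it into the Maurer-Cartan language of
\cite{nrt}.

\subsection{Summary of the main results}

The domain is $\Omega=[0,\infty)\times\T^3$, with coordinates $(\tau,x)$ and
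the singularity at $\tau=\infty$. In a formula that contains all of $i,j,k$,
the triple $(i,j,k)$ is a cyclic permutation of $(1,2,3)$.

\emph{Final data} are a tuple
$\dat=(D_1,D_2,D_3,p_1,p_2,p_3,p_0,\zeta,\chi)$ consisting of a smooth frame
and six smooth functions on $\T^3$, with $p_1,p_2,p_3>0$. Write
$[D_i,D_j]=\sum_lc_{ij}^lD_l$. The \emph{constraints} are $\CC_0=\CC_i=0$,
where
\begin{equation}\label{eq:con}
\begin{aligned}
\CC_0&=p_2p_3+p_3p_1+p_1p_2-3p_0^2,\\
\CC_i&=D_i(p_j+p_k)+\textstyle\sum_l(p_i-p_l)c_{il}^l-2p_iD_i\zeta-6p_0D_i\chi .
\end{aligned}
\end{equation}
With the dual coframe $\omega_i$ and a parameter $\lambda>0$, the
\emph{leading term} is
\begin{equation}\label{eq:kasner}
\oo g=e^{2\zeta}\Big(-e^{-2(p_1+p_2+p_3)\tau}d\tau^2
 +\lambda^{-4}\sum_ie^{-2p_i\tau}\omega_i^2\Big),\qquad
\oo\phi=\sqrt3\,(\chi+p_0\tau).
\end{equation}

\begin{theorem}[Summary]\label{thm:summary}
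Let $\dat$ be final data.
\begin{itemize}
\item[a)] Constraints: The leading term extends to a distinguished formal
series $\Sf(\dat)$, which solves \eqref{eq:esf} if and only if the constraints
hold. See Theorem~\ref{thm:formal} and Lemma~\ref{lem:mca}.
\item[b)] Formal solutions: The map $\Sf$ is smooth. If $p_1,p_2,p_3$ are
pairwise different at every point, then every formal solution with this leading
term is gauge equivalent to $\Sf(\dat')$, for a formal deformation $\dat'$ of
$\dat$ that satisfies the constraints. See Theorem~\ref{thm:formal} and
Lemma~\ref{lem:complete}.
\item[c)] Actual solutions: If the constraints hold and
$0<\lambda\le\Lambda$, then \eqref{eq:esf} has a smooth solution on $\Omega$
that is asymptotic to $\Sf(\dat)$ to all orders. It has particle horizons and a
curvature singularity at finite proper time. Here $\Lambda>0$ depends only on a
lower bound for $p_1,p_2,p_3$ and on bounds for finitely many derivatives of
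$\dat$ and the $c_{ij}^l$. For spatially homogeneous data there is a solution
asymptotic to \eqref{eq:kasner} without any smallness condition. See
Theorem~\ref{thm:true} and Lemma~\ref{lem:hom}.
\end{itemize}
\end{theorem}

\subsection{Method and relation to earlier proofs}

Like \cite{nrt,fl,fg,af}, we build an approximate solution and then correct it.
Each of the two steps becomes shorter.

\emph{Formal step.} In \cite{nrt} this uses the graded Lie algebra of
\cite{rtgla} and the filtration of \cite{rtfil}, both extended to the scalar
field, and the homology of a family of complexes. In \cite{fl,fg,af} the
exponents are assumed distinct and an iteration is estimated component by
component. We keep the expansion variables of \cite{nrt} and their time
function, which goes back to \cite{bkl}. The frame is Fermi propagated, as also
in \cite{frs,af}. The only information needed from the filtration is that
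certain off-diagonal entries are divisible by certain monomials. This follows
from the symmetry under sign changes of the frame vectors
(Lemma~\ref{lem:parity}).

\emph{Analytic step.} In \cite{nrt} this uses the symmetric hyperbolic gauges
constructed in \cite{rtgla}. The Gaussian gauge of \cite{fl,fg} requires
differentiated equations and elliptic estimates. In \cite{af} these are
replaced by a modified system for the connection coefficients, from which the
Einstein equations must be recovered, and smoothness is a separate step. We
follow the scheme that Hintz \cite{hintz} used for asymptotically de Sitter
metrics: sum the formal series by Borel's lemma, and take the sum as the
background of a wave gauge \cite{cb,deturck}. The scheme applies at a big bang
because, in a conformally orthonormal frame, all coefficients of the reduced
equations are bounded. Nothing else about the lower order terms is used. The
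device of solving from zero data at times that tend to the singularity is from
\cite{bl}. Wave gauges were used at Gowdy singularities in \cite{abil}.

\section{Preliminaries}\label{sec:prelim}

\emph{Notation.} The indices $a,b,c$ run over $0,\dots,3$ and $i,j,l$ over
$1,2,3$. We write $\N=\{0,1,\dots\}$ and $\eta=\diag(-1,1,1,1)$, and a dot for
$\p_\tau$. A function \emph{decays rapidly} if it and each of its derivatives
is $O(e^{-z\tau})$ for every $z$, uniformly in $x$. We use the following
textbook facts.

\medskip
\emph{Local existence} \cite[Ch.~16, \S\S1--2]{taylor}. Consider
$\dot W=\sum_ia^i(\tau,x,W)\p_iW+\Phi(\tau,x,W)$ on a torus, with smooth
coefficients. Suppose that a smooth positive definite symmetric $M(\tau,x,W)$
makes all $Ma^i$ symmetric. Then smooth Cauchy data have a smooth local
solution. It continues, in either time direction, while $\|W\|_{C^1}$ stays
bounded and $W$ stays in a compact part of the domain of the coefficients.

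\medskip
\emph{Sobolev and Moser inequalities} \cite[Ch.~13, \S\S2--3]{taylor}. On
$(\R/2\pi L\Z)^3$, for $|\beta_1|+\dots+|\beta_q|\le r$,
\begin{equation}\label{eq:moser}
\|v\|_{C^1}\le C\|v\|_{H^3},\qquad
\big\|\,|\p^{\beta_1}v|\cdots|\p^{\beta_q}v|\,\big\|_{L^2}
\le C\|v\|_{L^\infty}^{q-1}\|v\|_{H^r}.
\end{equation}
The constants are uniform in $L\ge1$, as one sees by localizing to cubes of
unit size.

\medskip
\emph{The $3+1$ equations} \cite[Ch.~VI]{cb}. Let $g=-N^2d\tau^2+h$, with unit
normal $\mathbf n=N^{-1}\p_\tau$ and shape operator
$\Sigma=\frac1{2N}h^{-1}\dot h$. On the level sets of $\tau$,
\begin{equation}\label{eq:adm}
\begin{aligned}
h^{-1}\Ric_g&=h^{-1}(\Ric_h-N^{-1}\nabla_h^2N)+N^{-1}\dot\Sigma+(\tr\Sigma)\Sigma,\\
\Ric_g(\mathbf n,\mathbf n)+\tr_h\Ric_g&=\Scal_h+(\tr\Sigma)^2-\tr\Sigma^2,\\
\Ric_g(\mathbf n,\cdot)&=\dv_h\Sigma-d\tr\Sigma .
\end{aligned}
\end{equation}

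\medskip
\emph{The wave gauge identity} \cite[Ch.~VI]{cb}, \cite{deturck}. Let $\hat g$
be a second metric, with connection $\hat\nabla$ and $(1,3)$ curvature tensor
$\hat R$. Set $Z_c=g^{ab}(\hat\nabla_ag_{bc}-\frac12\hat\nabla_cg_{ab})$,
summing over $a,b$. With $*$ denoting contractions,
\begin{equation}\label{eq:deturck}
\Ric_g-\tfrac12\mathcal L_{Z^\sharp}g
=-\tfrac12g^{ab}\hat\nabla_a\hat\nabla_bg
+g^{-1}*g^{-1}*\hat\nabla g*\hat\nabla g+g^{-1}*g*\hat R .
\end{equation}

\section{A semiglobal theorem for systems of wave equations}\label{sec:wave}

No geometry enters this section. We work on
$[0,\infty)\times(\R/2\pi L\Z)^3$ with $L\ge1$, write $\xi=(\tau,x)$, and fix
$\rho=1/100$. The unknown $w$ takes values in $\R^d$, and the equation is
\begin{equation}\label{eq:wave}
\textstyle\sum_{a,b}G^{ab}(\xi,w)\,e_ae_bw=f(\xi,W),\qquad
W=(w,e_0w,\dots,e_3w).
\end{equation}

\begin{theorem}[Rapidly decaying solutions]\label{thm:wave}
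Given $d$ and $C_*$, there are $z,\epsilon>0$ such that the following holds for
all $L\ge1$. Assume:
\begin{itemize}
\item[(a1)] $e_0=\p_\tau$, the vector fields $e_i$ are tangent to the level
sets of $\tau$, and $[e_0,e_i]=\sum_l\gamma_{0i}^le_l$.
\item[(a2)] $G$ and $f$ are smooth for $|W|\le\rho$, with $G^{ab}=G^{ba}$ and
$|G^{ab}-\eta^{ab}|\le1/10$.
\item[(a3)] $G$, $f$, $\gamma_{0i}^l$ and the components of $e_i$ are bounded
with all derivatives. Their $C^4$ norms are at most $C_*$.
\end{itemize}
Then:
\begin{itemize}
\item[(i)] If $f_0=f(\xi,0)$ decays rapidly and
$\|f_0(\tau,\cdot)\|_{H^3}\le\epsilon e^{-z\tau}$, then \eqref{eq:wave} has a
rapidly decaying solution with $|W|\le\rho$.
\item[(ii)] If \eqref{eq:wave} is linear and homogeneous, then its only rapidly
decaying solution is zero.
\end{itemize}
\end{theorem}

\begin{proof}
Treat the entries of $W=(w,w_0,\dots,w_3)$ as independent unknowns:
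\begin{align*}
\dot w&=w_0,\\
-G^{00}\dot w_0&=\textstyle\sum_iG^{0i}\big(2e_iw_0+\sum_l\gamma_{0i}^lw_l\big)
 +\sum_{i,j}G^{ij}e_iw_j-f,\\
\dot w_i&=\textstyle e_iw_0+\sum_l\gamma_{0i}^lw_l .
\end{align*}
The differences $v_i=w_i-e_iw$ satisfy $\dot v_i=\sum_l\gamma_{0i}^lv_l$. If
they vanish at one time, this system is therefore equivalent to
\eqref{eq:wave}. It has the form $\dot W=\sum a^i\p_iW+\Phi$, with symmetrizer
$M=\diag(1,-G^{00},(G^{ij}))$ and $\frac12\le M\le2$. Using spatial derivatives
only, set
\[
\mathcal N_r(\tau)=\sum_{|\alpha|\le r}\int\langle M\p^\alpha W,\p^\alpha W\rangle\,dx .
\]
We claim that, while $\|W(\tau,\cdot)\|_{C^1}<\rho$,
\begin{equation}\label{eq:energy}
|\dot{\mathcal N}_r|\le C_r\big(\mathcal N_r+\|f_0\|_{H^r}^2\big),
\end{equation}
where $C_3$ depends only on $d$ and $C_*$. Indeed, by the chain rule,
$(\p_\tau-\sum a^i\p_i)\p^\alpha W$ is a sum of two kinds of terms. One is
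$(\p_x^\alpha\Phi)(\xi,W)$, which is at most
$C(|W|+\sum_{|\beta|\le r}|\p^\beta f_0|)$. The others are bounded functions
times $\p^{\beta_1}\p W\cdots\p^{\beta_q}\p W$, with $q\ge1$ and
$|\beta_1|+\dots+|\beta_q|\le r-1$. By \eqref{eq:moser} these have $L^2$ norm
at most $C\|W\|_{H^r}$. The equation bounds $\dot W$, so the first derivatives
of $M$ and $Ma^i$ are bounded. Integration by parts gives \eqref{eq:energy}.

For (i), solve backwards from $W=0$ at $\tau=T$. By Gr\"onwall's inequality,
\begin{equation}\label{eq:gronwall}
\mathcal N_r(\tau)\le C_r\int_\tau^\infty
e^{C_r(\sigma-\tau)}\|f_0(\sigma,\cdot)\|_{H^r}^2\,d\sigma .
\end{equation}
Take $z=C_3$, so that $\mathcal N_3\le\epsilon^2$. Take $\epsilon$ so small
that this implies $\|W\|_{C^1}\le\rho/2$. By continuity the solution exists on
$[0,T]$, and \eqref{eq:gronwall} holds there for every $r$. The right hand side
does not depend on $T$ and decays faster than any exponential. By Sobolev
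embedding and the equation, every space and time derivative of $W$ has a bound
of the same kind. By Arzel\`a-Ascoli, along a sequence $T\to\infty$ the
solutions converge in $C^\infty_{\mathrm{loc}}$ to the required solution.

For (ii), the estimate with $r=0$ needs no smallness. It gives
$\mathcal N_0(\tau)\le e^{C(T-\tau)}\mathcal N_0(T)$, and we let $T\to\infty$.
\end{proof}

\section{The Einstein equations in a conformal frame}\label{sec:einstein}

A \emph{configuration} $y=(e_0,\dots,e_3,\nu,\phi)$ consists of a frame and two
functions on $\Omega$. Its metric is defined by
$g(e_a,e_b)=e^{2\nu}\eta_{ab}$. Write $[e_a,e_b]=\sum_c\gamma_{ab}^ce_c$ and
$E=\Ric_g-2\,d\phi\otimes d\phi$, and form the lists
\[
\Gamma=(\gamma_{ab}^c,\,e_a\nu,\,e_a\phi),\qquad
\bar\Gamma=(\gamma_{ij}^l,\,e_i\nu,\,e_i\phi),\qquad
\Err=\big(E(e_a,e_b),\,e^{2\nu}\Box_g\phi\big).
\]
By the Koszul formula, the coefficients of $\nabla_{e_a}e_b$ in the frame are
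constant linear combinations of $\Gamma$. Hence the frame components of the
$(1,3)$ curvature tensor, and the entries of $\Err$, are constant linear
combinations of terms $e_a\Gamma$ and $\Gamma\Gamma$. If $\Box_g\phi=0$, the
contracted Bianchi identity gives
\begin{equation}\label{eq:bianchi}
\dv_gE=\tfrac12\,d\tr_gE .
\end{equation}

\subsection{BKL time}

\begin{definition}[Gauged configuration]
We call $y$ \emph{gauged} if $e_0=\p_\tau$ and $e_i\tau=0$, and if there is a
symmetric matrix function $P$ with
\begin{equation}\label{eq:gauge}
\dot e_i=\textstyle\sum_lP_{il}e_l-(\tr P)e_i,\qquad \dot\nu=-\tr P .
\end{equation}
\end{definition}

In this case $g=-N^2d\tau^2+h$ with $N=e^\nu$. Differentiating
$h(e_i,e_j)=N^2\delta_{ij}$ shows that $P$ is the matrix of the endomorphism
$-\frac12h^{-1}\dot h$, which we also call $P$. In particular the density
$\mu=N^{-1}\mathrm{vol}_h$ is independent of $\tau$. Define
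\[
F_{ij}=(\Ric_h-N^{-1}\nabla_h^2N-2\,d\phi\otimes d\phi)(e_i,e_j),\qquad
F_0=N\dv_h(N\nabla_h\phi).
\]
These are computed within a level set of $\tau$, so they are constant linear
combinations of terms $e_i\bar\Gamma$ and $\bar\Gamma\bar\Gamma$. Finally let
$A=\sum_aE(e_a,e_a)$, and let $B$ be the spatial one-form $E(\p_\tau,\cdot)$.

\begin{lemma}[Evolution and constraints]\label{lem:adm}
For a gauged configuration and a spatial vector field $X$,
\begin{gather}
E(e_i,e_j)=F_{ij}-\dot P_{ij},\qquad N^2\Box_g\phi=F_0-\ddot\phi,\label{eq:evol}\\
A=(\tr P)^2-\tr P^2-2\dot\phi^2+N^2\Scal_h-2\textstyle\sum_i(e_i\phi)^2,\label{eq:A}\\
B(X)=-(\dv_hP)(X)+X(\tr P)+\big(PX-(\tr P)X\big)\nu-2\dot\phi\,X\phi.\label{eq:B}
\end{gather}
If the \emph{evolution equations} $\dot P_{ij}=F_{ij}$ and $\ddot\phi=F_0$
hold, then
\begin{equation}\label{eq:prop}
\dot A=2\dv_\mu\big(\textstyle\sum_iB(e_i)e_i\big),\qquad \dot B=\tfrac12\,d_xA .
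\end{equation}
\end{lemma}

\begin{proof}
Insert $\Sigma=-P/N$ in \eqref{eq:adm}. Since $\dot N=-N\tr P$, we have
$N^{-1}\dot\Sigma+(\tr\Sigma)\Sigma=-N^{-2}\dot P$. Differentiating $P$ as an
endomorphism or as a matrix gives the same result, because the frame moves by
$P-\tr P$, which commutes with $P$. The formula for $\Box_g$ follows from
$\mathrm{vol}_g=N^2\mu\,d\tau$. This proves \eqref{eq:evol}--\eqref{eq:B}.

Under the evolution equations, the coordinate components of $E$ are
\[
E^0{}_0=\tr_gE=-N^{-2}A,\qquad E^0{}_i=-N^{-2}B_i,\qquad
E^i{}_0=(h^{-1}B)^i,\qquad E^i{}_j=0 .
\]
So \eqref{eq:bianchi} reads
\[
N^{-2}\mu^{-1}\textstyle\sum_a\p_a(N^2\mu E^a{}_b)+AN^{-3}\p_bN
=-\tfrac12\p_b(N^{-2}A).
\]
The terms with $\p_bN$ cancel. Since $N^2h^{-1}B=\sum_iB(e_i)e_i$, what remains
is \eqref{eq:prop}.
\end{proof}

\subsection{Wave gauge}

Fix a background configuration $\hat y$. The unknown $w=(w_{ab},w_*)\in\R^{11}$
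consists of a symmetric matrix and a scalar, and defines
\begin{equation}\label{eq:w}
g(\hat e_a,\hat e_b)=e^{2\hat\nu}(\eta_{ab}+w_{ab}),\qquad
\phi=\hat\phi+w_*,\qquad (G^{ab})=(\eta_{ab}+w_{ab})^{-1}.
\end{equation}
For $|w|\le\rho$ this $G$ satisfies (a2). Let $Z$ be as in \eqref{eq:deturck}.

\begin{lemma}[Reduced equations]\label{lem:reduced}
The equations $E=\frac12\mathcal L_{Z^\sharp}g$ and $\Box_g\phi=0$ have the form
\begin{equation}\label{eq:reduced}
\textstyle\sum_{a,b}G^{ab}\hat e_a\hat e_bw
=f(w,\hat ew,\hat\Gamma,\hat e\hat\Gamma)
\end{equation}
with a universal smooth function $f$. At $w=\hat ew=0$, the entries of $f$ are
constant multiples of those of $\Err(\hat y)$. Suppose that $\hat y$ satisfies
(a1), and that $\hat e_i$ and $\hat\Gamma$ are bounded with all derivatives.
Then every rapidly decaying solution with $|w|\le\rho$ solves \eqref{eq:esf}.
\end{lemma}

\begin{proof}
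Since $\hat\nabla\hat g=0$, the frame components of $\hat\nabla g$ are
$e^{2\hat\nu}(\hat ew+\hat\Gamma*w)$. Each term on the right of
\eqref{eq:deturck} is homogeneous of degree zero in $g$, so the factors
$e^{2\hat\nu}$ cancel. They also cancel in $e^{2\hat\nu}\Box_g\phi$. This gives
\eqref{eq:reduced}. For $w=0$ we have $Z=0$, which gives the value of $f$.

For a solution, \eqref{eq:bianchi} becomes $\Box_gZ+\Ric_g(Z^\sharp,\cdot)=0$.
Multiplied by $e^{2\hat\nu}$, this is a linear homogeneous system
\eqref{eq:wave} for the functions $Z(\hat e_a)$. Its coefficients are
polynomials in $G$, $w$, $\hat\Gamma$ and their frame derivatives, so they are
bounded with all derivatives. The functions
$Z(\hat e_a)=G*(\hat ew+\hat\Gamma*w)$ decay rapidly. By
Theorem~\ref{thm:wave}(ii) they vanish.
\end{proof}

\section{The leading term}\label{sec:leading}

Fix final data. Take three parameters $\lambda_i$ and set
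$s_i=\lambda_ie^{-p_i\tau}$. Define the configuration $\oo y$ by
\[
\oo e_0=\p_\tau,\qquad \oo e_i=s_js_kD_i,\qquad
\oo\nu=\zeta-\tau(p_1+p_2+p_3),\qquad \oo\phi=\sqrt3\,(\chi+\tau p_0).
\]
It is gauged, with $\oo P=\diag(p_1,p_2,p_3)$. For $\lambda_i=\lambda$ its
metric is \eqref{eq:kasner}. We have
\begin{equation}\label{eq:comm}
[\oo e_j,\oo e_k]=\textstyle\sum_ls_is_l\,c_{jk}^l\,\oo e_l
-\tau\,\oo e_j(p_i+p_j)\,\oo e_k+\tau\,\oo e_k(p_k+p_i)\,\oo e_j .
\end{equation}
Hence the list $\bar\Gamma$ of $\oo y$ is homogeneous of degree two in $s$. The
other nonzero entries of $\oo\Gamma$ are $\pm(p_j+p_k)$, $-(p_1+p_2+p_3)$ and
$\sqrt3p_0$. We write $O(s^m)$ for terms of total degree at least $m$.

\begin{lemma}[Constraints of the leading term]\label{lem:leading}
For $\oo y$ we have $A=2\CC_0+O(s^4)$ and $B(D_i)=\CC_i+\tau D_i\CC_0$.
\end{lemma}

\begin{proof}
The first formula is \eqref{eq:A}. The $D_l$ are $h$-orthogonal eigenvectors of
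$P$, with lengths $\mathrm{const}\cdot e^{\zeta-\tau p_l}$. So the identity
$(\dv_hP)(X)=\dv_h(PX)-\frac12\langle P,\mathcal L_Xh\rangle$ gives
\[
(\dv_hP)(D_i)=D_ip_i+\textstyle\sum_l(p_i-p_l)\big(D_i\zeta-\tau D_ip_l-c_{il}^l\big).
\]
Insert this in \eqref{eq:B}. The terms without $\tau$ add up to $\CC_i$. The
coefficient of $\tau$ is
$\frac12D_i\big((\sum_lp_l)^2-\sum_lp_l^2-6p_0^2\big)=D_i\CC_0$.
\end{proof}

\section{Formal solutions}\label{sec:formal}

Here the $\lambda_i$ are formal variables. Let
$\RR\subset C^\infty(\Omega)[[\lambda_1,\lambda_2,\lambda_3]]$ be the ring of
series $\sum_{n\in\N^3}f_ns^n$ in which each $f_n$ is a polynomial in $\tau$
with coefficients in $C^\infty(\T^3)$. It is closed under differentiation. The
identities of Section~\ref{sec:einstein} are algebraic consequences of the
rules of differentiation, so they hold for formal series once the $\lambda_i$
are inverted.

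Given $u=(U-1,\ \nu-\oo\nu,\ \phi-\oo\phi)$, with $U$ a $3\times3$ matrix, let
$y[u]$ be the configuration with
\[
e_0=\p_\tau,\qquad e_i=\textstyle\sum_lU_{il}\,\oo e_l .
\]
Its list $\Gamma$ is linear in $\oo\Gamma$ and the $\oo e_au$, with
coefficients that are polynomial in $U$ and contain at most one factor
$U^{-1}$. Its list $\bar\Gamma$ is linear, in the same way, in the list
$\bar\Gamma$ of $\oo y$ and the $\oo e_iu$. Each of the latter carries two
factors $s$. So, for series $u,u'=O(s)$, the list $F=(F_{ij},F_0)$ satisfies
\begin{equation}\label{eq:gain}
F[u]=O(s^4),\qquad u-u'=O(s^m)\ \Longrightarrow\ F[u]-F[u']=O(s^{m+4}).
\end{equation}

\begin{definition}[Even series]
A series is \emph{even} if it involves only $s_1^2,s_2^2,s_3^2$. A $3\times3$
matrix of series is \emph{even} if its diagonal entries are even and its
$(i,l)$ entry, for $i\ne l$, is $s_is_l$ times an even series.
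\end{definition}

\begin{lemma}[Reflections]\label{lem:parity}
If $u=O(s)$ is even, then so are the matrix $(F_{ij})$ and the series $F_0$,
$A$, $B(D_i)$.
\end{lemma}

\begin{proof}
For $\varepsilon=\diag(\pm1,\pm1,\pm1)$, substitute
$\lambda_i\mapsto\varepsilon_i\lambda_i$. A power series that is odd in $s_i$
is divisible by $s_i$. So a matrix $V$ of power series is even exactly if every
such substitution sends it to $\varepsilon V\varepsilon$. For even $u$, the
substitution sends $e_i$ to $(\det\varepsilon)\varepsilon_ie_i$ and fixes $\nu$
and $\phi$. It therefore fixes $g$, $h$ and $E$. The claim follows for
$(F_{ij})$, $F_0$ and $A$. Finally $B(D_i)$ is invariant and
$s_js_kB(D_i)=E(\oo e_0,\oo e_i)$ is a power series. So the exponents in
$B(D_i)$ are even and at least $-1$, hence nonnegative.
\end{proof}

\begin{theorem}[Formal existence]\label{thm:formal}
For all final data there is a unique even $u=O(s)$, with entries in $\RR$, such
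that $\Sf(\dat)=y[u]$ is gauged and satisfies the evolution equations.
Moreover:
\begin{itemize}
\item[(b1)] $u=O(s^4)$.
\item[(b2)] The coefficient of $s^n$ in $u$ is a universal polynomial in
$\tau$, in the functions $(n_1'p_1+n_2'p_2+n_3'p_3)^{-1}$ with
$n'\in\N^3\setminus0$, and in the $D$-derivatives of order at most $|n|$ of
$p_a,\zeta,\chi,c_{ij}^l$. In particular it depends smoothly on $\dat$.
\item[(b3)] $\Sf(\dat)$ solves \eqref{eq:esf} if and only if the constraints
hold.
\end{itemize}
\end{theorem}

\begin{proof}
With $Q=P-\oo P$, the evolution equations and \eqref{eq:gauge} read
\begin{equation}\label{eq:ode}
\begin{aligned}
\p_\tau Q_{il}&=F_{il}[u], &\qquad \p_\tau(\nu-\oo\nu)&=-\tr Q,\\
\p_\tau^2(\phi-\oo\phi)&=F_0[u], &\qquad
(\p_\tau-p_i+p_l)(U-1)_{il}&=\big((Q-\tr Q)U\big)_{il}.
\end{aligned}
\end{equation}
We invert the operators on the left. Write $n\cdot p=\sum_in_ip_i$. Then
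\[
(\p_\tau-p_i+p_l)(f_ns^n)=\big((\p_\tau-q)f_n\big)s^n,\qquad
q=n\cdot p+p_i-p_l .
\]
The case $i=l$ is the operator $\p_\tau$, and there $q>0$ for $n\ne0$. For
$i\ne l$, every monomial in the $(i,l)$ entry of an even matrix has $n_l\ge1$.
So in both cases $q=n'\cdot p>0$ with $n'\in\N^3\setminus0$. On polynomials in
$\tau$, the operator $\p_\tau-q$ has the inverse
$-\sum_{r\ge0}q^{-r-1}\p_\tau^r$.

Given an even $u=O(s)$, solve the first equation for $Q=O(s^4)$. This matrix is
symmetric, and even by Lemma~\ref{lem:parity}. Products of even matrices are
even, so we can solve the other three equations, with the given $u$ on the
right, for a new even $u=O(s^4)$. By \eqref{eq:gain}, this map raises the
degree of a difference by four. It therefore has a unique fixed point, and each
coefficient is reached after finitely many iterations from $u=0$. This proves
existence, uniqueness and (b1). Property (b2) holds for $\oo\Gamma$. It is
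preserved by sums, products, the inversion of $U$, the $\oo e_a$ and the above
inverses, so it holds for $u$.

By \eqref{eq:evol}, $y[u]$ solves \eqref{eq:esf} if and only if $A=B=0$. By
(b1), the components $E(\oo e_a,\oo e_b)$ for $y[u]$ and for $\oo y$ differ by
$O(s^4)$. So, by Lemma~\ref{lem:leading}, the power series $A$ and $B(D_i)$
have the degree zero terms $2\CC_0$ and $\CC_i+\tau D_i\CC_0$. Since
$\dv_\mu e_i$ is linear in $\bar\Gamma$, the right hand side of the first
equation in \eqref{eq:prop} raises the degree of the $B(D_l)$. Also $\p_\tau$
is invertible in positive degree. Thus \eqref{eq:prop} determines first $A$ and
then $B$ in each positive degree, linearly from the terms of lower degree. All
terms vanish if and only if $\CC_0=\CC_i=0$.
\end{proof}

\section{True big bang solutions}\label{sec:true}

Now $\lambda_1=\lambda_2=\lambda_3=\lambda$ is a number. A function is
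\emph{asymptotic} to a series if, for every $m$, it differs from the sum of the
terms of degree at most $m$ by a function that is $O(e^{-mH\tau})$ with all
derivatives. Here $H$ is the constant in (c1) below.

\begin{theorem}[Semiglobal existence]\label{thm:true}
There is an absolute constant $c>0$ with the following property. For all
$H,\kappa,K>0$ and every integer $J\ge c\kappa/H$ there is a $\Lambda>0$ such
that, if the final data satisfy the constraints and
\begin{itemize}
\item[(c1)] $p_1,p_2,p_3\ge H$,
\item[(c2)] $|p_0|,p_1,p_2,p_3\le\kappa$,
\item[(c3)] $|\p^\alpha(D_i,p_a,\zeta,\chi,c_{ij}^l)|\le K$ for $|\alpha|\le J+7$,
\item[(c4)] $0<\lambda\le\Lambda$,
\end{itemize}
then there is a smooth configuration $y$ on $\Omega$ that solves
\eqref{eq:esf}. The functions $\nu$, $\phi$, $\Gamma$, and the components of
the $e_a$ both in coordinates and in the frame $\oo e_b$, are asymptotic to the
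corresponding series of $\Sf(\dat)$. The level sets of $\tau$ are spacelike,
and there are particle horizons. Causal curves have bounded proper time, and
$\Scal_g\to-\infty$ uniformly as $\tau\to\infty$.
\end{theorem}

\begin{proof}
The constants $C$, and the smallness conditions on $\Lambda\le1$, depend only
on $H,\kappa,J,K$.

\emph{Summation.} Let $u_m$ be the degree $m$ part of the series in
Theorem~\ref{thm:formal}, and $u_{\le m}$ the partial sum. Each derivative of
$u_m$ is bounded by $\lambda^me^{-mH\tau}$ times a polynomial in $\tau$. By
(b2), (c1) and (c3), for $m\le J$ and at most seven derivatives this polynomial
depends only on $H,J,K$. Fix a smooth $\vartheta$ that is $0$ on $(-\infty,0]$
and $1$ on $[1,\infty)$. For $m>J$ choose $T_m$ so large that
\[
|\p^\alpha(\vartheta(\tau-T_m)u_m)|\le2^{-m}\lambda e^{-(m-1)H\tau}
\qquad\text{for }|\alpha|\le m+7 .
\]
Then $\hat u=u_{\le J}+\sum_{m>J}\vartheta(\tau-T_m)u_m$ is smooth and
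asymptotic to $u$, and
\begin{equation}\label{eq:borel}
|\p^\alpha\hat u|\le C\lambda,\qquad
|\p^\alpha(\hat u-u_{\le J})|\le\lambda e^{-JH\tau}
\qquad\text{for }|\alpha|\le7 .
\end{equation}
For small $\Lambda$ the matrix $\hat U$ is close to the identity, so
$\hat y=y[\hat u]$ is a configuration. It satisfies (a1), and $\hat e_i$ and
$\hat\Gamma$ are bounded with all derivatives.

The expression $(\det U)^2\Err(y[u])$ is a universal polynomial in $u$,
$\oo eu$, $\oo e\oo eu$, $\oo\Gamma$ and $\oo e\oo\Gamma$. By (b3) it vanishes
on the formal series, so its value on $u_{\le m}$ is a finite sum of terms of
degree greater than $m$. Replacing $u_{\le m}$ by $\hat u$ changes this value
by $O(e^{-mH\tau})$, with all derivatives. Hence $\Err(\hat y)$ decays rapidly.
For $m=J$ the same argument and \eqref{eq:borel} give
\begin{equation}\label{eq:err}
|\p^\alpha\Err(\hat y)|\le C\lambda e^{-JH\tau}\qquad\text{for }|\alpha|\le3 .
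\end{equation}

\emph{Correction.} We rescale so that the constant $C_*$ in
Theorem~\ref{thm:wave} becomes absolute. Use the coordinates $(\kappa\tau,Lx)$
with $L=\max\{1,K/\kappa\}$. Replace $\hat e_a$ by $\hat e_a/\kappa$ and
$\hat\nu$ by $\hat\nu-\log\kappa$. This leaves the metric unchanged and divides
$\hat\Gamma$ by $\kappa$. In the new coordinates, the $p_a/\kappa$ and their
derivatives up to order five are bounded by $1$. By Section~\ref{sec:leading}
and \eqref{eq:borel}, the new $\hat\Gamma$ is a fixed linear function of the
$p_a/\kappa$ plus a term of $C^5$ norm at most $C\lambda$. The new $\hat e_i$
have $C^5$ norm at most $C\lambda$. So, for small $\Lambda$, the system
\eqref{eq:reduced} satisfies (a1)--(a3) with an absolute $C_*$.

Theorem~\ref{thm:wave} now supplies absolute constants $z$ and $\epsilon$. Set
$c=z$. Since $JH\ge z\kappa$, the estimate \eqref{eq:err} gives
$\|f_0\|_{H^3}\le C\lambda e^{-z\kappa\tau}\le\epsilon e^{-z\kappa\tau}$ for
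small $\Lambda$. We obtain a rapidly decaying solution $w$ of
\eqref{eq:reduced} with $|w|\le\rho$. By Lemma~\ref{lem:reduced}, the pair
\eqref{eq:w} solves \eqref{eq:esf}.

Undo the rescaling. Set $\nu=\hat\nu$ and
$e_a=\sum_b\big((1+w\eta)^{-1/2}\big)_{ab}\,\hat e_b$, where $w$ stands for the
matrix $(w_{ab})$. Then $g(e_a,e_b)=e^{2\nu}\eta_{ab}$. Since $w$ decays
rapidly, $\nu$, $\phi$ and the components of $e_a$ in the frame $\oo e_b$ have
the claimed asymptotics. These pass to sums, products, derivatives and the
inverse matrix, hence to $\Gamma$ and to the coordinate components.

\emph{Geometry.} We have $g^{-1}(d\tau,d\tau)=e^{-2\nu}G^{00}<0$, so the level
sets are spacelike and causal curves can be parametrized by $\tau$. Since
$|w|\le\rho$, the tangent of such a curve is $\hat e_0+\sum v^i\hat e_i$ with
$|v|\le2$. Its proper time element is at most
$2e^\nu d\tau\le Ce^{-3H\tau}d\tau$, and $|dx/d\tau|\le Ce^{-2H\tau}$. Both
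bounds are integrable. In particular, for $x\ne x'$ and large $\tau$, the
points $(\tau,x)$ and $(\tau,x')$ have disjoint causal futures, which is the
statement about particle horizons. Finally $p_0^2\ge H^2$ by the constraints,
and
\[
\Scal_g=2g^{-1}(d\phi,d\phi)=-e^{-2\nu}\big(6p_0^2+o(1)\big)\to-\infty .
\qedhere
\]
\end{proof}

The parameter $\lambda$ enters only through $\lambda^2D_i$. One may therefore
set $\lambda=1$ and read (c4) as a smallness condition on the frame.
Homogeneous data need no such condition.

\begin{lemma}[Spatially homogeneous data]\label{lem:hom}
Suppose that $[D_j,D_k]=c_iD_i$, that the $c_i$ and $p_a$ are constant, and
that $\zeta=\chi=0$ and $\CC_0=0$. Then for $\lambda=1$ there is a solution
$y[u]$ of \eqref{eq:esf} on $\Omega$ with $u=O(e^{-4H\tau})$, with all
derivatives, where $H=\min_ip_i$. It has the geometric properties listed in
Theorem~\ref{thm:true}.
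\end{lemma}

\begin{proof}
For positive functions $a_i(\tau)$, the configuration $e_i=a_ja_kD_i$,
$e^\nu=a_1a_2a_3$, $\phi=\oo\phi$ is gauged, and $B=0$ by \eqref{eq:B}. Its
evolution equations are the classical ones \cite{bkl},
\[
2\,\p_\tau^2\log a_i=(c_ja_j^2-c_ka_k^2)^2-c_i^2a_i^4 .
\]
Integrating twice from infinity is a contraction on the unit ball of bounded
functions $\log a_i+p_i\tau$ on $[T,\infty)$, for large $T$. This gives a
solution with the stated decay. By \eqref{eq:prop} the function $A$ is
constant, and by \eqref{eq:A} its limit is $2\CC_0=0$.

It remains to continue the solution to $\tau=0$. If $c_1c_2c_3\ne0$, the frame
would give $\T^3$ the geometry of $S^3$ or $\widetilde{\mathrm{SL}}_2(\R)$. But
a closed $3$-manifold carries at most one Thurston geometry \cite[\S5]{scott}.
So we may assume $c_3=0$. Then $a_1a_2=e^{-(p_1+p_2)\tau}$, and
$I=(\p_\tau\log(a_1/a_2))^2+c_1^2a_1^4+c_2^2a_2^4$ satisfies
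\[
\dot I=-2(p_1+p_2)(c_1^2a_1^4+c_2^2a_2^4).
\]
Hence $I$ stays bounded on bounded intervals, and so do $\log a_1$ and
$\log a_2$. One obtains $\log a_3$ by integration. The last step of the
previous proof applies with $w=0$.
\end{proof}

\section{Discussion}

Positivity of the exponents makes the denominators in \eqref{eq:ode} nonzero
and the monomials $s^n$ decay. Distinctness is used only for formal
completeness. We do not treat the vacuum data of \cite{fl,af}, where one
exponent is negative, or the potentials and the geometric uniqueness theorem of
\cite{fg}. Nor do we revisit the separate appendix of \cite{nrt} on the shape
of the solution set of the constraints, or their conjecture that the solutions
fill an open set of Cauchy data.

\appendix
\section{Maurer-Cartan form and formal completeness}\label{app}

Sections~\ref{sec:prelim}--\ref{sec:true} do not depend on this appendix. Here
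we match our statements with those of \cite{nrt} and prove their remaining
formal assertions.

\medskip
\emph{Dictionary.} A nondegenerate degree one element of the graded Lie algebra
$\mathcal E_\Phi$ of \cite[\S4]{nrt} consists of a frame, a connection that
preserves its conformal metric, and a one-form $\beta$. The dilation part of
the connection is a one-form $\alpha$. The bracket encodes Cartan's structure
equations modulo Weyl tensors \cite{rtgla}. So the Maurer-Cartan equation says
that the torsion vanishes, that locally $\alpha=-d\nu$ and
$\sqrt3\beta=d\phi$, and that $\Err=0$. A configuration thus defines an element
whose components are the $e_a$ and constant linear combinations of $\Gamma$.
Below we allow $\nu,\phi,\zeta,\chi$ to be multivalued in positive degree,
since only their differentials occur.

The formal parameters of \cite{nrt} are our $\lambda_i$. Let $\mm$ be the ideal
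that they generate in $C^\infty(\Omega)[[\lambda]]$. Set $\ell_0=1$ and
$\ell_i=\lambda_j\lambda_k$, and add indices in the Klein four-group, so that
$i+i=0$ and $i+j=k$. By the definition of the Rees algebra $\mathcal P$ in
\cite[Table~3]{nrt}, a formal configuration lies in $\mathcal P$ and has
\emph{leading term} $\oo y$ if and only if, componentwise,
\begin{equation}\label{eq:lead}
e_a-\oo e_a\in\ell_a\mm,\qquad
\gamma_{ab}^c-\oo\gamma_{ab}^c\in\ell_{a+b+c}\,\mm,\qquad
d\nu-d\oo\nu,\ d\phi-d\oo\phi\in\mm .
\end{equation}
(The table asks for an extra factor $\lambda_i^2$ in $\gamma_{jk}^i$ and
$\gamma_{jk}^0$. This follows from the first condition, as in \eqref{eq:comm}.)
The \emph{gauge group} $\exp(\mm\mathcal P^0)$ is generated by the formal
diffeomorphisms that are the identity modulo $\mm$, and by the frame changes
$e_a\mapsto\sum_bM_{ab}e_b$ with $M$ a conformal Lorentz matrix such that
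\begin{equation}\label{eq:M}
(M-1)_{ab}\in\ell_{a+b}\,\mm .
\end{equation}
Such diffeomorphisms preserve \eqref{eq:lead}. So does every frame change with
\eqref{eq:M}, conformal or not, because $\ell_{a+b}$ divides $\ell_a\ell_b$.
The matrix $\diag(1,U)$ of Theorem~\ref{thm:formal} satisfies \eqref{eq:M}.
Hence $\Sf(\dat)$ lies in $\mathcal P$ and has leading term $\oo y$.

\begin{lemma}[Final data]\label{lem:mca}
The set $\mathrm{MC}(\mathcal A)^+_{\mathrm{gauged}}$ of \cite{nrt}, where
$\mathcal A=\mathcal P/\mm\mathcal P$, consists of the leading terms $\oo y$ of
final data that satisfy the constraints. The data are unique up to additive
constants in $\zeta$ and $\chi$.
\end{lemma}

\begin{proof}
Such leading terms belong to this set, by (b3). Conversely, represent an
element of the set in the basis of \cite[Table~4]{nrt}. By definition,
$e_0=\p_\tau$, the $e_i/\ell_i$ form a spatial frame, $P$ is diagonal and
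positive, $\dot\nu=-\tr P$, and $e_i/\ell_i$, $P$, $\nu$, $\phi$ do not depend
on $\lambda$. In this basis the torsion on $(e_a,e_b)$ is $\ell_a\ell_b$ times
a vector field independent of $\lambda$. The Maurer-Cartan equation in
$\mathcal A$ places it in $\ell_a\ell_b\mm$, so it vanishes, and the element is
a gauged configuration. The same equation gives $\Err\in\mm$ and
$E(e_0,e_i)\in\ell_i\mm$. By \eqref{eq:evol}, $\dot P=0$ and $\ddot\phi=0$.
Integrating \eqref{eq:gauge} shows that the element is $\oo y$ for the data
read off at $\tau=0$. Lemma~\ref{lem:leading} gives the constraints.
\end{proof}

For a gauged configuration with \eqref{eq:lead}, write $e_i=s_js_kX_i$ and
$Q=P-\oo P$. Then \eqref{eq:gauge} gives
\begin{equation}\label{eq:X}
\dot X_i=\textstyle\sum_l(Q-\tr Q)_{il}\,(s_i/s_l)\,X_l ,
\end{equation}
with coefficients in $\mm$.

\begin{lemma}[Formal uniqueness]\label{lem:unique}
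Two gauged solutions of the evolution equations with \eqref{eq:lead} have the
same $(X_i,P,d\nu,d\phi)$ if these agree at $\tau=0$, or if for both solutions
they have entries in $\RR$.
\end{lemma}

\begin{proof}
In either case, a positive degree term of a difference vanishes as soon as its
time derivative does. Suppose the two lists agree modulo $\mm^m$, with $m\ge1$.
Computing as in \eqref{eq:comm}, with $X_i$ in place of $D_i$, we see that the
two lists $F$ agree modulo $\mm^{m+4}$. Then so do $P$ and $\dot\phi$, and
hence $d\nu$ and $d\phi$. By \eqref{eq:X} the $X_i$ agree modulo $\mm^{m+1}$.
\end{proof}

The formal solution of \cite[Theorem~4]{nrt} has entries in $\RR$. Its gauge
condition is $e_0=\p_\tau$ together with \eqref{eq:gauge}, where $P$ is
symmetric as soon as the $\gamma_{ij}^0$ vanish. Applying \eqref{eq:X} to the
function $\tau$ gives $X_i\tau=0$, degree by degree. So that solution is
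gauged, and by Lemma~\ref{lem:unique} it equals $\Sf(\dat)$.
Theorem~\ref{thm:true}, with the asymptotics taken at $m=J$, now gives
\cite[Theorem~5]{nrt}. Together with Lemma~\ref{lem:hom} it gives the map $S$
of \cite[Theorem~1c]{nrt}.

Finally, a \emph{formal deformation} of $\dat$ is a tuple $\dat'$ of power
series in the $\lambda_i$, with coefficients on $\T^3$, that equals $\dat$
modulo $\mm$. The universal formulas (b2) define $\Sf(\dat')$. It is a gauged
solution of the evolution equations and satisfies \eqref{eq:lead}.

\begin{lemma}[Formal completeness]\label{lem:complete}
Suppose that $p_1,p_2,p_3$ are pairwise different at every point. Then every
formal solution $y$ of \eqref{eq:esf} with \eqref{eq:lead} is gauge equivalent
to $\Sf(\dat')$, for a formal deformation $\dat'$ that satisfies the
constraints.
\end{lemma}

\begin{proof}
We first make $y$ gauged. Since $e^{2\nu}\Box_g=-\p_\tau^2$ modulo $\mm$, we
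can solve $\Box_gt=0$ with $t-\tau\in\mm$, degree by degree. Then
$e_it\in\ell_i\mm$, so a boost and a dilation with \eqref{eq:M} achieve
$e_it=0$ and $e_0t=1$. Solve $e_0x'=0$ with $x'-x\in\mm$, and use $(t,x')$ as
the new $(\tau,x)$. The antisymmetric part $\Xi$ of $(\gamma_{0i}^l)$ has
entries in $\ell_{i+l}\mm$. The rotation with $\dot M=-M\Xi$ and
$M|_{\tau=0}=1$ satisfies \eqref{eq:M} and removes $\Xi$. Now $y$ is gauged,
because $\Box_g\tau=0$ says that $\dot\nu=-\tr P$.

For any gauged configuration with \eqref{eq:lead}, a unique time independent
rotation, equal to $1$ modulo $\mm$, diagonalizes $P|_{\tau=0}$. It is found
degree by degree, dividing off-diagonal entries by $p_i-p_l$, and so it
satisfies \eqref{eq:M}. After this rotation, set
\[
\mathcal I(y)=\big(X_i,\ P_{ii},\ \dot\phi/\sqrt3,\ \nu,\ \phi/\sqrt3\big)\big|_{\tau=0}.
\]
In Theorem~\ref{thm:formal}, both $u$ and $Q$ are $O(s^4)$, with coefficients
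that are universal expressions in the data. Therefore
$\mathcal I(\Sf(\dat'))=\dat'+\Theta(\dat')$, where $\Theta$ takes values in
$\mm$ and raises the degree of a difference. Solve
$\dat'=\mathcal I(y)-\Theta(\dat')$ by iteration. By Lemma~\ref{lem:unique},
$y$ and $\Sf(\dat')$ agree after their respective rotations.

In particular $A=B=0$ for $\Sf(\dat')$. By the proof of (b3), at $\tau=0$ the
list $(A,B(D_i'))$ equals $(2\CC_0,\CC_i)$ plus terms that are linear in the
$\CC_a$ and their derivatives, with coefficients in $\mm$. Here the $\CC_a$ are
evaluated on $\dat'$. Induction on the degree gives $\CC_a=0$.
\end{proof}

\end{document}
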